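\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\bbC{\mathbb{C}}
\def\bbQ{\mathbb{Q}}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\calC{\mathcal{C}}
\def\calG{\mathcal{G}}
\def\frakd{\mathfrak{d}}
\def\frakD{\mathfrak{D}}
\def\frakh{\mathfrak{h}}
\def\frakj{\mathfrak{j}}
\def\frakp{\mathfrak{p}}
\def\Supp{\mathrm{Supp}}
\def\Win{W^{\mathrm{in}}}
\def\Wout{W^{\mathrm{out}}}

\begin{document}

\title[Convergence of dilogarithm identities]{Convergence of dilogarithm identities\\ in cluster scattering diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakanishi attached to each loop in a cluster scattering diagram an identity for the Rogers dilogarithm, valid as a formal series. We determine when these are identities of functions. For every exchange matrix they converge on an explicit polydisc, whose radius has the optimal order. They hold for all positive values of the $y$-variables if and only if no matrix in the mutation class has a wild rank 2 submatrix. For an indecomposable matrix of rank at least 3, this means finite mutation type. Along the way we prove the conjecture of Plamondon and Yurikusa on the $g$-vector fans of types $X_6$ and $X_7$.
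\end{abstract}

\maketitle

\section{Introduction}

The cluster scattering diagram (CSD) $\frakD$ of Gross--Hacking--Keel--Kontsevich \cite{GHKK} extends the cluster pattern of an exchange matrix $B$ beyond its $G$-fan. Nakanishi \cite{Nak21} showed that the dilogarithm identities of the cluster pattern extend with it. He defined a $y$-variable $y_z[n]$ at a general point $z$ of each wall. His main theorem \cite[Theorem 3.6]{Nak21} says that an admissible loop, crossing walls with elements $\Psi[n_a]^{c_a}$ at points $z_a$ with signs $\epsilon_a$, gives the \emph{dilogarithm identity} (DI)
\begin{align}
\label{eq:DI}
\sum_a \epsilon_a c_a \tilde L(y_{z_a}[n_a])=0,
\end{align}
where $\tilde L(x)=-\mathrm{Li}_2(-x)-\frac12\log x\log(1+x)$.

A DI of a cluster pattern is a finite identity of functions on $\bbR_{>0}^r$. The identity \eqref{eq:DI} is only formal. Its arguments are formal power series in the initial variables $y_1,\dots,y_r$, the sum is usually infinite, and the total multiplicity of $\Psi[n]$ can grow exponentially with $n$. One would like to know whether \eqref{eq:DI} converges, and above all whether it holds on the whole of $\bbR_{>0}^r$.

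We answer both questions for all skew-symmetrizable $B$. We consider loops of \emph{bounded order}, that is, loops which cross the walls in any one hyperplane a bounded number of times. All polygonal loops are of this kind. The hypothesis only excludes curves that oscillate more and more often across walls of high degree.

Our first main result (Theorem~\ref{thm:local}) is that every DI converges absolutely and holds for
\[
0<y_i<\frac{1}{13(\|B\|+1)},
\qquad
\|B\|:=\max\Bigl(1,\max_i\sum_j|b_{ji}|\Bigr).
\]
The estimates hold on the complex polydisc of this radius, and the order $1/\|B\|$ of the radius cannot be improved.

Call $B$ \emph{tame} if $|b'_{ij}b'_{ji}|\leq 4$ for all $i,j$ and all $B'$ mutation equivalent to $B$. Our second main result (Theorem~\ref{thm:main}) is that
\begin{center}
\emph{all DIs hold on the whole of $\bbR_{>0}^r$ if and only if $B$ is tame.}
\end{center}
In the tame case the terms decay exponentially with the degree. Otherwise a single $y$-variable already has no analytic continuation to $\bbR_{>0}^r$.

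The mechanism behind the convergence is the pentagon relation. Put $\chi=y/(1+y)$. When two walls scatter by this relation, their values of $\chi$ decrease, and the new wall receives the product of the old values. We show that the resulting inequality survives the infinitely many applications of the relation in the construction of a CSD. To use it we need the walls of a tame CSD to be nowhere dense. For this purpose we prove that the $G$-fan is dense in type $X_6$, and dense in a half space in type $X_7$ (Theorem~\ref{thm:X7}), as conjectured by Plamondon and Yurikusa \cite[Conjecture 1.3]{PY}.

Three remarks place these results among earlier works.

(i). Rogers dilogarithm identities for wall-crossing formulas were studied in \cite{APP}, and the formal theory for CSDs is presented in \cite{Nak24}. For the two affine types of rank 2, convergence on the quadrant is stated in \cite[\S5]{Nak21} on the ground that one side of the identity is finite. Theorem~\ref{thm:main} confirms the statement. It also shows that the finiteness of one side is not enough, since wild rank 2 has the same property.

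(ii). Kontsevich and Soibelman \cite{KS} proved that analyticity passes from a wall-crossing transformation to its factors. This is a local statement, and it starts from a transformation known to be analytic. Theorem~\ref{thm:local} is effective and has no such hypothesis. Its proof uses the perturbation method of \cite{GPS,GHKK,AB} and a count of stable trees in the spirit of \cite{RSW}.

(iii). For the other types we use the classification of finite mutation type \cite{FSTa,FSTb,FSTc} and the density theorems of \cite{Yur20,Yur23,PY}. Our treatment of $X_7$ borrows from the latter papers the approximation by Dehn twists. It was also guided by the relation between $X_7$ and curves on a surface of genus 2 \cite{ACD}. For CSDs which are not tame, we do not determine the largest domain on which the DIs hold.

\section{Cluster scattering diagrams}

We follow the conventions of \cite[\S2]{Nak21}, except that admissible curves may be piecewise smooth.

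\subsection{Walls and weights}
Let $N=\bigoplus_{i=1}^r\bbZ e_i$ carry a rational skew-symmetric form $\{\cdot,\cdot\}$. Let $\delta_1,\dots,\delta_r$ be positive integers such that $b_{ij}=\delta_i\{e_i,e_j\}\in\bbZ$, and put $N^\circ=\bigoplus\bbZ\delta_ie_i$. Multiplying all $\delta_i$ by a positive rational number and dividing the form by it only rescales the exponents below. Let $N^+$ be the set of nonzero $n=\sum n^{(i)}e_i$ with all $n^{(i)}\geq0$, and let $|n|=\sum n^{(i)}$ be the degree.

On $M_\bbR=\mathrm{Hom}(N,\bbR)$ and on $M_\bbC$ we use the coordinates $\langle e_i,\cdot\rangle$ and the maximum norm. Let $\calC^+\subset M_\bbR$ be the positive orthant, $v=(1,\dots,1)$, and $p^*(n)=\{\cdot,n\}$. The structure group $G$ is the exponential of the completed Lie algebra with basis $X_n$ ($n\in N^+$) and bracket $[X_n,X_{n'}]=\{n,n'\}X_{n+n'}$. It contains the dilogarithm elements $\Psi[n]=\exp\sum_{k\geq1}(-1)^{k+1}k^{-2}X_{kn}$.

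We use the realization of the CSD $\frakD$ in \cite[Construction 4.3]{Nak21}. Each wall has the form $(\frakd,\Psi[n]^c)$, where $n\in N^+$, $c>0$, $cn\in N^\circ$, and $\frakd\subset n^\perp$ is a closed rational polyhedral cone. We call $n$ the \emph{vector} of the wall. Apart from the initial walls $(e_i^\perp,\Psi[e_i]^{\delta_i})$, every wall satisfies
\begin{align}
\label{eq:out}
-p^*(n)\in\frakd,\qquad p^*(n)\notin\frakd .
\end{align}
A \emph{wall point} is a point of $\Supp(\frakD)$ outside the singular locus. The \emph{weight} $w_n(z)$ at a wall point $z$ is the sum of the exponents of the walls with vector $n$ containing $z$. We put $\bar w_n=\sup_z w_n(z)$.

The \emph{corank} of $z\in M_\bbR$ is the rank of $N_z=\{n\in N\mid\langle n,z\rangle=0\}$. Singular points have corank at least 2. If $m$ is rational, every point of $z+\bbR m$ has corank at most $1+\mathrm{rank}(N_z\cap m^\perp)$.

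\subsection{$y$-variables and words}
For any $z\in M_\bbR$, let $\frakp_z\in G$ be the limit, as $t\downarrow0$, of the path-ordered products from $z+tv\notin\Supp(\frakD)$ to $\calC^+$. The group $G$ acts through the derivations
\[
X_n(x^my^{n'})=(\langle n,m\rangle+\{n,n'\})x^my^{n+n'}.
\]
The $y$-variables are $y_z[n]=\frakp_z(y^n)$. Define $\xi_z\in N\otimes\bbQ[[y_1,\dots,y_r]]$ by $\frakp_z(x^m)=x^m\exp(-\langle\xi_z,m\rangle)$. Crossing one wall at a time gives
\begin{align}
\label{eq:wc}
y_z[n]=y^n\exp\{n,\xi_z\},
\qquad
\xi_{z'}-\xi_z=\sum_a\epsilon_ac_a\log(1+y_{z_a}[n_a])\,n_a .
\end{align}
The sum is taken along any admissible curve from $z$ to $z'$, and $\epsilon_a=1$ when $\langle n_a,\cdot\rangle$ decreases. We write $y^n=e^{\langle n,u\rangle}$ and $\Phi_z(u)=u+p^*(\xi_z)$, so that $\log y_z[n]=\langle n,\Phi_z(u)\rangle$.

A \emph{word} is a finite sequence $W=[n_1,c_1]\cdots[n_k,c_k]$ with $n_a\in N^+$ and $c_a\in\bbQ$. Its \emph{weight} at $n$ is $\sum_{n_a=n}|c_a|$. The \emph{orbit} of $u_0$ under $W$ is given by
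\begin{align}
\label{eq:orbit}
Y_a=e^{\langle n_a,u_{a-1}\rangle},
\qquad
u_a=T_a(u_{a-1}):=u_{a-1}+c_a\log(1+Y_a)\,p^*(n_a).
\end{align}
We put $\xi_W=\sum_a c_a\log(1+Y_a)n_a$. The walls of degree at most $\ell$ crossed by a curve $\gamma$ form a word $W_\ell(\gamma)$ with letters $[n_a,\epsilon_ac_a]$, listed in the order of crossing. If $\gamma$ runs from $\calC^+$ to $z$, then $\xi_{W_\ell(\gamma)}\to\xi_z$ as formal series.

\subsection{Joints and the ordering algorithm}
\label{ss:joint}
Let $j$ have corank 2, and suppose that the form is nonzero on $N_j$. Near $j$, the walls of degree at most $\ell$ are unions of half hyperplanes bounded by $N_j^\perp$. A half hyperplane with vector $n$ is \emph{incoming} if it points in the direction $p^*(n)$, and \emph{outgoing} otherwise. The two ways around $j$ from $j+tv$ to $j-tv$, for small $t>0$, cross the incoming and the outgoing halves, respectively. They give words $\Win_\ell(j)$ and $\Wout_\ell(j)$ with positive exponents.

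The ordering algorithm (\cite[Algorithm III.5.7]{Nak23}, \cite[\S4]{Nak21}) transforms $\Win_\ell(j)$ into $\Wout_\ell(j)$ by finitely many of the following moves, with all exponents staying positive.
\begin{itemize}
\item[(M1)] Split a letter, merge two adjacent letters with the same vector, or interchange two adjacent letters with proportional vectors.
\item[(M2)] If $k=\{n_2,n_1\}>0$ and $|n_1+n_2|\leq\ell$, replace $[n_1,\frac1k][n_2,\frac1k]$ by $[n_2,\frac1k][n_1+n_2,\frac1k][n_1,\frac1k]$. This is the pentagon relation.
\item[(M3)] If $\{n_2,n_1\}>0$ and $|n_1+n_2|>\ell$, replace $[n_1,c_1][n_2,c_2]$ by $[n_2,c_2][n_1,c_1]$.
\end{itemize}

\subsection{Mutations}
The CSDs of $B$ and $\mu_k(B)$ are identified by a \emph{mutation map} \cite[Theorem 1.24]{GHKK}. Up to a change of basis, it is the identity on one side of $e_k^\perp$ and a shear in the direction $p^*(e_k)$ on the other. Vectors of walls transform by the dual linear maps, except that $e_k$ changes sign. The $G$-cones are the cones which a sequence of mutation maps carries to the positive orthant. Their interiors meet no wall. Let $\calG$ be their union. On the interior of a $G$-cone, $\xi_z=\xi_W$ for a finite word $W$, so $\xi_z$ is continuous for $y\in\bbR_{\geq0}^r$ and $\Phi_z$ is a real analytic diffeomorphism of $M_\bbR$.

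\begin{lem}
\label{lem:wildjoint}
If $B$ is not tame, the $G$-fan has a cone $\frakj$ of codimension 2 with the following properties at each point $j\in\frakj$ of corank 2.
\begin{itemize}
\item[(a)] For large $\ell$ we have $\Win_\ell(j)=[n_1,c_1][n_2,c_2]$, and $d_i=c_i\{n_2,n_1\}$ satisfy $d_1d_2>4$. The regions before, between and after these two walls are $G$-cones near $j$.
\item[(b)] The vectors of all walls meeting a small neighborhood of $j$ are nonnegative on $\frakj$.
\item[(c)] Every rational ray of vectors $\alpha n_1+\beta n_2$ with $\alpha,\beta>0$ and
\[
Q(\alpha,\beta):=d_2\alpha^2-d_1d_2\alpha\beta+d_1\beta^2<0
\]
contains the vector of an outgoing wall at $j$.
\end{itemize}
\end{lem}
\begin{proof}
If $|b_{12}b_{21}|>4$, then (a) and (b) hold for $\frakj=\calC^+\cap e_1^\perp\cap e_2^\perp$. Both are preserved by a mutation map. Indeed, if $\frakj\not\subset e_k^\perp$, the map is linear on a half space containing $\frakj$ and a neighborhood of $j$. If $\frakj\subset e_k^\perp$, its two linear pieces agree on $\frakj$, the vector $e_k$ is $n_1$ or $n_2$, and the map acts on the local diagram as a rank 2 mutation. Part (c) follows from (a) and \cite[Theorem 2.5]{GL}.
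\end{proof}

\subsection{Change of lattice}
The next lemma is a standard device; see \cite[\S1.4]{GPS} and \cite[Appendix C.3]{GHKK}. Let $\pi:\tilde N=\bigoplus\bbZ\tilde e_\alpha\to N$ be a homomorphism with $\pi(\tilde e_\alpha)\in N^+$, and pull the form back to $\tilde N$. Then $\pi_*X_{\tilde n}=X_{\pi\tilde n}$ is a Lie homomorphism. Recall that a consistent diagram is determined up to equivalence by its incoming walls \cite[Theorem 1.21]{GHKK}.

\begin{lem}
\label{lem:lattice}
Let $\tilde\frakD$ be the consistent diagram with incoming walls $(\tilde e_\alpha^\perp,g_\alpha)$, and let $\zeta\in\tilde M_\bbR$ be generic. For each wall $(\tilde\frakd,g)$ meeting $\zeta+\pi^*M_\bbR$, form $((\pi^*)^{-1}\tilde\frakd,\pi_*g)$, and discard it if its codimension exceeds 1. The result is the consistent diagram with incoming walls $(\pi(\tilde e_\alpha)^\perp,\pi_*g_\alpha)$. The walls of $\tilde\frakD$ with a given normal that contribute at a given point of corank 1 have a common point of corank 1, in each finite degree.
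\end{lem}
\begin{proof}
The pullback under $z\mapsto\zeta+\pi^*z$ is a consistent diagram of polyhedra. Using large loops, we see that their recession cones $(\pi^*)^{-1}\tilde\frakd$ also form a consistent diagram. Outgoing walls stay outgoing, because $\pi^*p^*(\pi\tilde n)=p^*(\tilde n)$. Finally, finitely many polyhedra in one hyperplane have a common open subset if their recession cones have a common interior point.
\end{proof}

\section{Convergence near the origin}

Throughout this section we put
\[
\rho=\frac1{e(\|B\|+1)},\qquad \rho_0=\frac1{13(\|B\|+1)}.
\]

\subsection{Growth of weights}
For a finite set $K$ of indices we write $\tilde e_K=\sum_{\alpha\in K}\tilde e_\alpha$.

\begin{lem}
\label{lem:tree}
Consider the consistent diagram with incoming walls $(\tilde e_\alpha^\perp,\exp(t_\alpha X_{\tilde e_\alpha}))$, $\alpha\in J$. At a point $z\in\tilde e_J^\perp$ of corank 1, write the coefficient of $X_{\tilde e_J}$ in the logarithm of the wall element as $a_J(z)\prod_\alpha t_\alpha$. Then
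\[
0\leq a_J(z)\leq\sum_T\ \prod_{\alpha\beta\in T}|\{\tilde e_\alpha,\tilde e_\beta\}|,
\]
where $T$ runs over the trees with vertex set $J$ and $\alpha\beta$ over the edges of $T$.
\end{lem}
\begin{proof}
Orient an edge from $\alpha$ to $\beta$ if $\{\tilde e_\alpha,\tilde e_\beta\}>0$. Call $T$ \emph{stable} at $z$ if, on removing any edge, the component $K$ containing its tail has $\langle\tilde e_K,z\rangle<0$. Let $s_J(z)$ be the part of the sum given by the stable trees. We prove $0\leq a_J\leq s_J$ by induction on $|J|$, the case $|J|=1$ being clear.

Follow the ray $z+tp^*(\tilde e_J)$ from $t=\infty$ down to $t=0$. At first $a_J=0$, since the walls involved are outgoing. All points of the ray have corank at most 2. The functions $a_J$ and $s_J$ can change only where $\tilde e_K$ and $\tilde e_{K'}$ vanish, for a partition $J=K\sqcup K'$ with $\{\tilde e_K,\tilde e_{K'}\}>0$. This partition is unique, and $\langle\tilde e_K,\cdot\rangle$ passes from positive to negative. Consistency shows that $a_J$ increases by $\{\tilde e_K,\tilde e_{K'}\}a_Ka_{K'}$. The trees whose stability changes consist of a stable tree on $K$, a stable tree on $K'$, and one edge between them. They become stable if that edge starts in $K$, and unstable otherwise. Hence $s_J$ increases by $\{\tilde e_K,\tilde e_{K'}\}s_Ks_{K'}$, and the induction hypothesis applies.
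\end{proof}

\begin{prop}
\label{prop:growth}
For each $i$ we have
\[
\sum_{n\in N^+}n^{(i)}\bar w_n\rho^{|n|}\leq\frac{\delta_i}{\|B\|(1-\rho)}.
\]
\end{prop}
\begin{proof}
It suffices to consider wall points $z$ of corank 1. The coefficient of $X_n$ in the logarithm of the wall element at $z$ is $h_n=\sum_{k\mid n}(-1)^{k+1}k^{-2}w_{n/k}(z)$. Fix $n$ and a large integer $S$. Modulo degrees above $|n|$, split the initial wall elements into the factors $\exp(t_\alpha X_{ke_i})$, where
\[
\alpha=(i,k,s),\quad k\leq|n|,\quad 1\leq s\leq S,\quad t_\alpha=(-1)^{k+1}\delta_i/(k^2S).
\]
Apply Lemma~\ref{lem:lattice} with $\pi(\tilde e_\alpha)=ke_i$. A vector $\tilde n\in\pi^{-1}(n)$ of degree $d$ contributes $O(S^{-d})$ to $h_n$, and only $O(S^{d-1})$ such vectors have a coordinate greater than 1. Letting $S\to\infty$ and using Lemma~\ref{lem:tree}, we get $|h_n|\leq H_n$, where $H_n$ is the following weighted count. We count the trees on $\{1,\dots,d\}$, $d\geq1$, whose vertices carry labels $(i,k)$ with $\sum ke_i=n$. The weight is $1/d!$ times the product of $\delta_i/k^2$ over the vertices and of $kk'|\{e_i,e_{i'}\}|$ over the edges.

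Put $\delta_iR_i=\sum_nn^{(i)}H_n\rho^{|n|}$. This counts trees rooted at a vertex labeled $(i,k)$, with an extra factor $k$. Sorting them by height shows that $(R_i)$ is the limit of the iteration
\[
R_i\longmapsto\sum_{k\geq1}\frac{\rho^k}{k}\exp\Bigl(k\sum_j|b_{ji}|R_j\Bigr)
\]
started at 0. If all $R_j\leq1/\|B\|$, the right side is at most $-\log(1-e\rho)=\log(1+1/\|B\|)$. Hence $R_i\leq1/\|B\|$.

The Dirichlet inverse of $k\mapsto(-1)^{k+1}$ is multiplicative. It equals the M\"obius function at odd $k$ and $2^{a-1}$ at $k=2^a>1$, so it is bounded by $k$. Thus $\bar w_n\leq\sum_{k\mid n}H_{n/k}/k$, and
\[
\sum_nn^{(i)}\bar w_n\rho^{|n|}\leq\sum_nn^{(i)}H_n\sum_{k\geq1}\rho^{k|n|}\leq\frac{\delta_iR_i}{1-\rho}.\qedhere
\]
\end{proof}

\subsection{Convergence on a polydisc}

\begin{lem}
\label{lem:small}
Let $W$ be a word whose weight at each $n$ is at most $\bar w_n$. Suppose that $u_0\in M_\bbC$ satisfies $|e^{\langle n_a,u_0\rangle}|\leq\rho_0^{|n_a|}$ for all $a$. Then the orbit of $u_0$ is defined, $|u_a-u_0|\leq1.51$, and $|Y_a|\leq\rho^{|n_a|}$.
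\end{lem}
\begin{proof}
Suppose that the bound on $Y_b$ holds for $b\leq a$. Since $|\log(1+Y_b)|\leq|Y_b|/(1-\rho)$, Proposition~\ref{prop:growth} gives
\[
|\langle e_i,u_a-u_0\rangle|\leq\sum_j\frac{|\{e_i,e_j\}|\,\delta_j}{\|B\|(1-\rho)^2}\leq\Bigl(1-\frac1{2e}\Bigr)^{-2}<1.51 .
\]
As $e^{1.51}\rho_0<\rho$, the bound on $Y_{a+1}$ follows.
\end{proof}

We arrive at the first main theorem.

\begin{thm}
\label{thm:local}
For any CSD, all series $\xi_z$ and $y_z[n]$ converge on the polydisc $|y_i|<\rho_0$. There the $\xi_z$ are bounded uniformly in $z$, and $|y_z[n]|\leq\rho^{|n|}$. For any admissible loop of bounded order, the series \eqref{eq:DI} converges absolutely and locally uniformly for $0<y_i<\rho_0$, and its sum is zero.
\end{thm}
\begin{proof}
If $z$ has corank 0, the segment $\gamma$ from $\calC^+$ to $z$ in the direction $-v$ is admissible and meets each hyperplane $n^\perp$ at most once. By Lemma~\ref{lem:small}, the $\xi_{W_\ell(\gamma)}$ are holomorphic and uniformly bounded on the polydisc. They converge formally to $\xi_z$, hence also locally uniformly. Every other $\xi_z$ is a formal limit of these, so the same argument applies to it.

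Put $Y_a=y_{z_a}[n_a]$. By \eqref{eq:wc}, the left side of \eqref{eq:DI} is
\[
-\sum_a\epsilon_ac_a\bigl(\mathrm{Li}_2(-Y_a)+\tfrac12\{n_a,\xi_{z_a}\}\log(1+Y_a)\bigr)
-\tfrac12\sum_i\log y_i\sum_a\epsilon_ac_an_a^{(i)}\log(1+Y_a).
\]
Each sum over $a$ converges normally on the polydisc by Proposition~\ref{prop:growth}. Its Taylor series vanishes by the formal identity \cite[Theorem 3.6]{Nak21}.
\end{proof}

\section{Continuation of DIs by pentagon relation}

\subsection{Regularity}
Let $K_R=\{u\in M_\bbR\mid\langle e_i,u\rangle\leq R\text{ for all }i\}$, and let $K_{R,\eta}$ be its open $\eta$-neighborhood in $M_\bbC$.

\begin{defn}
A CSD is \emph{regular up to $R$} if, for some $\eta>0$, all $\xi_z$ continue holomorphically to $K_{R,\eta}$ and are bounded there uniformly in $z$. It is \emph{regular} if this holds for every $R$.
\end{defn}

Every CSD is regular up to any $R<\log\rho_0$. By Vitali's theorem, formal convergence of a sequence of the $\xi_z$ implies locally uniform convergence on $K_{R,\eta}$. So inequalities proved at generic points $z$ extend to their formal limits.

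\begin{prop}
\label{prop:regular}
Suppose that $\frakD$ is regular up to $R$. There are $C$, $\eta'>0$ and $q<1$ such that
\begin{align}
\label{eq:decay}
\max(1,w_n(z))\,|y_z[n]|\leq Cq^{|n|}\quad\text{on }K_{R,\eta'}\quad\text{whenever }w_n(z)>0 .
\end{align}
For curves of bounded order, the series in \eqref{eq:DI} and \eqref{eq:wc} converge absolutely and locally uniformly on $K_R$, and these identities hold there. Moreover, on $K_R$ we have
\begin{align}
\label{eq:mono}
\langle\xi_{z'}-\xi_z,z'\rangle\leq0\qquad(z,z'\in M_\bbR).
\end{align}
\end{prop}
\begin{proof}
Each map $T_a$ in \eqref{eq:orbit} has Jacobian 1, and so does $\Phi_z$. The first and second derivatives of $\Phi_z$ are uniformly bounded on $K_{R,\eta/2}$. Put $V=K_{R,\eta}\cap M_\bbR$. By the inverse function theorem there is $\kappa>0$ such that
\begin{align}
\label{eq:open}
\Phi_z(u)+\kappa v\in\Phi_z(V)\qquad(u\in K_R,\ z\in M_\bbR).
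\end{align}

Let $z$ be a wall point with primitive normal $n_0$, and put $s=y_z[n_0]$. The numbers $m_k=kw_{kn_0}(z)$ are nonnegative integers, so $f(s)=\prod_k(1+s^k)^{m_k}$ has nonnegative Taylor coefficients. Let $s_c>0$ be its radius of convergence. By \eqref{eq:wc} we have $\log f(s)\,n_0=\lim_{t\downarrow0}\xi_{z-tv}-\xi_z$. Hence $f(s(u))$ continues holomorphically to $K_{R,\eta}$, with a bound $C$ independent of $z$.

Suppose that $s$ reached $s_c$ along a path in $V$ starting near $y=0$. Since $ds\neq0$, the function $f$ would continue analytically through $s_c$, contrary to Pringsheim's theorem. So $s<s_c$ on $V$, and $m_ks^k\leq f(s)\leq C$ there. This gives $\max(1,w_n(z))y_z[n]\leq C$ on $V$ whenever $w_n(z)>0$. By \eqref{eq:open} the bound improves to $Ce^{-\kappa|n|}$ on $K_R$. The maps $\Phi_z$ are uniformly Lipschitz, so \eqref{eq:decay} follows.

After decreasing $\eta'$, we have $|y_z[n]|\leq\frac12$ for large $|n|$ and $|\arg y_z[n]|\leq\pi/2$ for the other $n$. So all terms of \eqref{eq:DI} and \eqref{eq:wc} are holomorphic on $K_{R,\eta'}$. On compact subsets $\log y_z[n]=O(|n|)$, and both series converge normally by \eqref{eq:decay}. The identities hold near $y=0$, hence everywhere.

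For generic $z$ and $z'$, the segment between them is admissible and $\epsilon_a\langle n_a,z'\rangle<0$ for all $a$. This gives \eqref{eq:mono}, and the general case follows by taking limits.
\end{proof}

\subsection{The pentagon estimate}
A \emph{pseudo-orbit} of a word is a sequence $\bar u_0,\dots,\bar u_k$ in $M_\bbR$. Its \emph{values} are $e^{\langle n_a,\bar u_{a-1}\rangle}$, and its \emph{error} is $\sum_a|\bar u_a-T_a(\bar u_{a-1})|$.

\begin{lem}
\label{lem:stable}
Given $A>0$ and $q<1$, there are $\eta_0,C>0$ with the following property. Let $W$ be a word with all weights at most $A$, and let $(\bar u_a)$ be a pseudo-orbit with error $\varepsilon$ and values at most $Aq^{|n_a|}$. If $u_0\in M_\bbC$ and $\eta:=|u_0-\bar u_0|+\varepsilon<\eta_0$, then the orbit of $u_0$ is defined and holomorphic in $u_0$. It satisfies $|u_a-\bar u_a|\leq C\eta$ and $|\xi_W|\leq C$.
\end{lem}
\begin{proof}
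Put $\lambda(t)=\log(1+e^t)$. There are $\eta_1,C_1>0$ such that, for $d\geq1$ and real $t_0$ with $e^{t_0}\leq Aq^d$, the functions $\lambda$ and $\lambda'$ are holomorphic and bounded by $C_1q^{d/2}$ on $|t-t_0|\leq\eta_1d$. Indeed, for small $\eta_1$ we have $|e^t|\leq Aq^{d/2}$ there, and $|\mathrm{Im}\,t|\leq\pi/2$ for those $d$ with $Aq^{d/2}>\frac12$. So, as long as $|u_{a-1}-\bar u_{a-1}|\leq\eta_1$,
\[
|u_a-\bar u_a|\leq\bigl(1+C_2|c_a||n_a|^2q^{|n_a|/2}\bigr)|u_{a-1}-\bar u_{a-1}|+|\bar u_a-T_a(\bar u_{a-1})| .
\]
The product of all the factors in parentheses is at most $\exp(C_2A\sum_n|n|^2q^{|n|/2})$, which is finite. The lemma follows.
\end{proof}

We shall obtain pseudo-orbits as follows. Suppose that $\frakD$ is regular up to $R$ and that the $\bar w_n$ are bounded. Let $u\in K_R$ satisfy $y_z[n]\leq Aq^{|n|}$ on all walls, and let $\gamma$ be an admissible curve made of at most three segments. The partial sums of \eqref{eq:wc} give a pseudo-orbit of $W_\ell(\gamma)$ whose values are the true $y$-variables on $\gamma$. Its error, and the distance from its starting point to $\Phi_{\gamma(0)}(u)$, are
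\begin{align}
\label{eq:tail}
O\Bigl(\sum_{|n|>\ell}|n|q^{|n|}\Bigr).
\end{align}

\begin{prop}
\label{prop:pentagon}
Suppose that $\frakD$ is regular up to $R$ and that the $\bar w_n$ are bounded. Fix $u\in K_R$ and put
\[
\chi_z[n]=\frac{y_z[n]}{1+y_z[n]},\qquad \chi_i=\sup_z\chi_z[e_i],\qquad \chi^n=\prod_i\chi_i^{n^{(i)}}.
\]
Then $\chi_z[n]\leq\chi^n$ whenever $w_n(z)>0$.
\end{prop}
\begin{proof}
We use induction on $|n|$. Let $|n|\geq2$. We may assume that $z$ has corank 1. By \eqref{eq:out}, the ray $z+\bbR_{\geq0}p^*(n)$ has a last point $j$ lying on a wall with vector $n$. This point has corank 2, and the form is nonzero on $N_j$. For $\ell\geq|n|$, the vector $n$ occurs in $\Wout_\ell(j)$ but not in $\Win_\ell(j)$. By \eqref{eq:mono} we have $\langle\xi_{z'}-\xi_z,z'-z\rangle\leq0$. Together with \eqref{eq:wc}, this gives $\chi_z[n]\leq\chi_{z'}[n]$ for every $z'$ on the ray.

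Let $\ell$ be large. Choose two small curves around $j$ as in \S\ref{ss:joint}, with a common starting point $z_+$ and at most three segments each. We let the outgoing one pass through a point $z'$ of the ray. For each word arising in the ordering algorithm, consider the orbit of $\Phi_{z_+}(u)$, and attach the number $\chi_a=Y_a/(1+Y_a)$ to its $a$th letter. Put
\[
P=\max_a\chi_a^{1/|n_a|},
\qquad
P'=\max\bigl\{(\chi_a/\chi^{n_a})^{1/|n_a|}\bigm| |n_a|<|n|\text{ or }n_a=n\bigr\}.
\]
The function $\log\chi_a$ is 1-Lipschitz in $\log Y_a$. So moving the orbit by at most $\eta$ changes $P$ and $P'$ by a factor of at most $e^\eta$.

By \eqref{eq:decay} there is $q_1<1$ such that $\chi_{z''}[n'']\leq q_1^{|n''|}$ on all walls. Fix $q_2\in(q_1,1)$. Lemma~\ref{lem:stable}, \eqref{eq:tail} and the induction hypothesis show that the word $\Win_\ell(j)$ has $P\leq q_1+o(1)$ and $P'\leq1+o(1)$ as $\ell\to\infty$. We now follow the moves. None of them decreases a weight, so all words have weights at most $\sup\bar w_n$.

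A move (M1) changes no value. For a move (M2), let $Y$ and $Z(1+Y)$ be the two old values. The new values are
\[
Z,\qquad \frac{YZ}{1+Z},\qquad \frac{Y}{1+Z+YZ},
\]
and the rest of the orbit is unchanged. Thus the values of the two old letters decrease, while the new letter has
\begin{align}
\label{eq:product}
\chi=\frac{YZ}{1+Z+YZ}=\frac{Y}{1+Y}\cdot\frac{Z(1+Y)}{1+Z(1+Y)} .
\end{align}
Hence neither $P$ nor $P'$ increases.

Consider a move (M3) applied to a word with $P\leq q_2$, and put $k=\{n_2,n_1\}$. The old values $Y_1,Y_2$ become
\[
Y_2'=Y_2(1+Y_1)^{-c_1k}\leq Y_2,\qquad Y_1'=Y_1(1+Y_2')^{-c_2k}\leq Y_1 .
\]
We have $c_i|\log(1+Y_i)-\log(1+Y_i')|\leq c_1c_2kY_1Y_2$ for $i=1,2$. Keeping the old orbit after these two letters therefore gives a pseudo-orbit of the new word with error $O(c_1c_2\ell^3q_2^\ell)$. By Lemma~\ref{lem:stable}, $\log P$ and $\log P'$ increase by at most $O(c_1c_2\ell^3q_2^\ell)$.

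The sum of $c_ac_b$ over the pairs $a<b$ with $\{n_b,n_a\}<0$ is $O(\ell^4)$ for every word, since $N_j$ has rank 2. No move decreases this sum, and (M3) increases it by $c_1c_2$. So the total increase of $\log P$ and $\log P'$ is $O(\ell^7q_2^\ell)$. For large $\ell$ the condition $P\leq q_2$ therefore persists to the end, and $\Wout_\ell(j)$ has $P'\leq1+o(1)$.

Applying Lemma~\ref{lem:stable} to the outgoing curve gives $\chi_z[n]\leq\chi_{z'}[n]\leq(1+o(1))\chi^n$. Let $\ell\to\infty$.
\end{proof}

\subsection{Bounded weights}

\begin{prop}
\label{prop:bounded}
If $\Supp(\frakD)$ is nowhere dense, then the $\bar w_n$ are bounded.
\end{prop}
\begin{proof}
Let $z$ have corank 1, with $w_n(z)>0$ and $\ell=|n|\geq2$. Let $j$ be the first point of $z+\bbR_{\geq0}p^*(n)$ beyond which $w_n$ drops. Then $w_n(z)$ is the weight of $\Wout_\ell(j)$ at $n$, and it exceeds the weight of $\Win_\ell(j)$ at $n$. Hence the vectors of the letters $[n_\alpha,c_\alpha]$ of $\Win_\ell(j)$ are not all proportional. The integer matrix $\tilde B=(c_\alpha\{n_\alpha,n_\beta\})$ is acyclic, and its graph is connected and complete multipartite. Let $\tilde\frakD$ be its CSD, with initial elements $\Psi[\tilde e_\alpha]^{c_\alpha}$. Lemma~\ref{lem:lattice}, applied to $\pi:\tilde e_\alpha\mapsto n_\alpha\in N_j$, computes $\Wout_\ell(j)$ from $\tilde\frakD$.

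We claim that $\tilde B$ is tame. Otherwise, by Lemma~\ref{lem:wildjoint}, the directions of certain wall vectors $\tilde n$ of $\tilde\frakD$ are dense in a sector of a plane on which the form is nonzero. The map $\pi$ is injective on this plane. Let $j'\in N_j^\perp$ be any point of corank 2 near $j$, and let $\ell'\geq\ell$. The word $\Win_{\ell'}(j')$ contains the letters of $\Win_\ell(j)$. So the CSD attached to it contains the walls of $\tilde\frakD$, multiplied by a linear space. In Lemma~\ref{lem:lattice} we may choose $\zeta$ so that any given one of these walls is used. By \eqref{eq:out} and positivity, $\pi\tilde n$ is then the vector of an outgoing wall at $j'$, and the ray $j'-\bbR_{\geq0}p^*(\pi\tilde n)$ lies in $\Supp(\frakD)$. These rays are dense in an open set, a contradiction.

A tame acyclic indecomposable matrix is of finite or affine type (\cite[Theorem 2.8]{FSTb}, \cite[Theorem 3.5]{Sev}). As its graph is complete multipartite, $\tilde B$ has size at most 5 and belongs to a finite list. The $c_\alpha$ are bounded, because $c_\alpha|\{n_\alpha,n_\beta\}|\leq4$ and the form has bounded denominators. The CSDs of these types are described in \cite[Theorem 4.3]{Rea} and \cite[\S2.1]{RS}. They have one wall with function $1+y^\beta$ for certain real roots $\beta$. In affine type there is one more wall, with function $(1-y^\delta)^{-2}$ or $(1+y^\delta)(1-y^\delta)^{-2}$, where $\delta$ is the minimal imaginary root. Since $(1-s)^{-1}=\prod_{k\geq0}(1+s^{2^k})$, the weights of $\tilde\frakD$ are uniformly bounded. Its wall vectors lie in finitely many cosets of $\bbZ\delta$, and $\pi\delta\neq0$. So boundedly many of them map to $n$, and Lemma~\ref{lem:lattice} bounds $w_n(z)$.
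\end{proof}

\subsection{A criterion for regularity}
Call $m\in M_\bbR$ \emph{accessible} if there is $g\in M_\bbR$ such that $m$ is a limit of points of $G$-cones containing $g$, and $m+g$ lies in the convex hull of $\calG$. Taking $g=0$ shows that every point of $\calG$ is accessible.

\begin{thm}
\label{thm:criterion}
Suppose that $\Supp(\frakD)$ is nowhere dense and that each $p^*(e_i)$ is a sum of accessible vectors. Then $\frakD$ is regular. In particular, $\frakD$ is regular if $\calG$ is dense in $M_\bbR$.
\end{thm}
\begin{proof}
Let $R^*$ be the supremum of the $R$ up to which $\frakD$ is regular, and suppose that $R^*<\infty$. For $u\in K:=\bigcup_{R<R^*}K_R$ put
\[
\phi_u(m)=\max_z\bigl(-\langle\xi_z(u),m\rangle\bigr)=-\langle\xi_m(u),m\rangle ,
\]
where the equality is \eqref{eq:mono}. This function of $m$ is nonnegative, continuous and sublinear. It is linear on each $G$-cone.

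For $m\in\calG$, the value $\phi_u(m)$ is given by a finite word, so it is bounded for $u\in K$. By sublinearity the same holds for $m$ in the convex hull of $\calG$. If $m$ is accessible, then $\phi_u(m)\leq\phi_u(m)+\phi_u(g)=\phi_u(m+g)$, so it holds for $m$ too. Hence
\[
\log y_z[e_i]=\langle e_i,u\rangle-\langle\xi_z,p^*(e_i)\rangle\leq R^*+\phi_u(p^*(e_i))
\]
is bounded above for all $z$ and all $u\in K$. By Propositions~\ref{prop:bounded} and \ref{prop:pentagon}, there are $A$ and $q<1$, \emph{independent of $u\in K$}, such that $\bar w_n\leq A$ and $y_z[n]\leq Aq^{|n|}$ on all walls.

Let $z$ have corank 0, and let $\gamma$ be the segment from $\calC^+$ to $z$ in the direction $-v$. By \eqref{eq:tail} and Lemma~\ref{lem:stable}, for large $\ell$ the functions $\xi_{W_\ell(\gamma)}$ are holomorphic and uniformly bounded on the $\eta_0/2$-neighborhood of $K$. By Vitali's theorem the same is true of $\xi_z$, and then of $\xi_z$ for all $z$. So $\frakD$ is regular beyond $R^*$, a contradiction.

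If $\calG$ is dense, then the support is nowhere dense and the convex hull of $\calG$ is $M_\bbR$.
\end{proof}

\section{Tame and wild CSDs}

\subsection{Types $X_6$ and $X_7$}
The quiver $X_7$ has a \emph{center} $0$ and three \emph{petals} $0\to a_i\rightrightarrows b_i\to0$. We call it the \emph{flower}. Deleting $a_3$ gives a quiver of type $X_6$. Write a point $\theta\in M_\bbR$ as $\theta_0$ together with three pairs $(p_i,q_i)=(\theta_{a_i},\theta_{b_i})$, and put
\[
\varepsilon=2\theta_0+\sum_i(p_i+q_i).
\]
In coordinates, the mutation map at $k$ replaces $\theta_k$ by $-\theta_k$. If $\theta_k\geq0$, it adds $\theta_k$ at the tail of each arrow into $k$. If $\theta_k\leq0$, it adds $\theta_k$ at the head of each arrow out of $k$. The form $\varepsilon$ vanishes on $p^*(N)$, so it is linear in every seed. All passages from flower to flower below preserve its expression.

\begin{thm}
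\label{thm:X7}
In type $X_7$ the closure $\overline\calG$ is the half space $\varepsilon\geq0$. In type $X_6$ it is the whole space.
\end{thm}
\begin{proof}
The coordinate projection of a $G$-cone lies in a $G$-cone of the corresponding full subquiver \cite{CL,AY}. Thus the second statement follows from the first. Mutating the flower at a petal gives a flower. Mutating it at the center gives the quiver
\begin{align}
\label{eq:wheel}
a_i\to0\to b_i,\qquad a_i\to b_i,\qquad b_i\to a_k\quad(k\neq i),
\end{align}
in which $\varepsilon$ is the sum of all coordinates. Any other mutation of \eqref{eq:wheel} gives an isomorphic quiver with the same property. Hence $\varepsilon\geq0$ on $\calG$. It remains to show that every integer point with $\varepsilon\geq0$ lies in $\overline\calG$.

\emph{Twists.} Mutating at $b_i$ and exchanging the names of $a_i$ and $b_i$ acts on the $i$th petal by $\tau(p,q)=(-q,p+2\max(q,0))$. It preserves $\varepsilon$, the other petals, and the \emph{length}
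\[
l(p,q)=\max(|p+q|,p-q).
\]
If $l>0$, a power of $\tau$ makes $p>0$ and $q\geq0$. If $l=0$, the petal is $(-s,s)$ with $s\geq0$. In that case it suffices to treat the point $\theta'$ in which this petal is replaced by $(0,0)$. Indeed, suppose that $\theta'$ is a limit of generic points of $\calG$. Their $i$th petals have small lengths $l>0$, and after twisting they satisfy $p,q\geq0$. Then $\tau^k(p,q)=(p-kl,q+kl)$, and the choice $k=\lfloor s/l\rfloor$ gives points of $\calG$ tending to $\theta$.

So we may assume that each petal is $(0,0)$ or has $p_i>0$ and $q_i\geq0$. Order the lengths $l_i=p_i+q_i$ so that $l_1\leq l_2\leq l_3$. We use induction on $L=l_1+l_2+l_3$. If $\theta_0\geq0$, then $\theta\in\calC^+$. Otherwise put $\mu=-\theta_0=(L-\varepsilon)/2>0$.

\emph{The flip.} Mutating at $0,a_1,b_1$ in this order gives a flower with center $b_1$ and petals $(0,a_1)$, $(b_2,a_3)$, $(b_3,a_2)$. For an arbitrary point put $h=\varepsilon-p_2-q_2-p_3-q_3$. The mutation rule shows that the first new petal has length $l_1$, and that the second one $(p',q')$ is given by
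\begin{align}
\label{eq:flip}
p'=q_2+\max\bigl(0,\tfrac12(h+l_1),h\bigr),\qquad p'+q'=\varepsilon-p_2-q_3 .
\end{align}
Its length is therefore
\begin{align}
\label{eq:length}
l_2'=\max\bigl(|\varepsilon-p_2-q_3|,\ q_2-p_3+\max(l_1,|h|)\bigr).
\end{align}
The third petal and its length $l_3'$ are obtained by exchanging the indices 2 and 3.

\emph{Case 1: $l_1<\mu$ and $l_2>0$.} Put $S=l_2+l_3$ and $t=q_2+q_3-\varepsilon$. The condition $l_1<\mu$ reads $l_1<t+p_2+p_3$. We arrange that $l_2'+l_3'<S$.

If $t<0$, apply the flip. By \eqref{eq:flip} the new petals are
\begin{align}
\label{eq:PP}
(q_2,-t-p_2),\qquad(q_3,-t-p_3).
\end{align}
Since $p_2,p_3>0$ and $0<-t<p_2+p_3$, we have $|t+p_2|+|t+p_3|<p_2+p_3$, as required.

If $t>0$, first replace $(p_i,q_i)$ by $\tau^{-1}(p_i,q_i)=(q_i,-p_i)$ for $i=2,3$, and then flip. By \eqref{eq:length},
\begin{align}
\label{eq:NN}
l_2'=\max(|l_3-t|,l_1-p_2-q_3),\qquad l_3'=\max(|l_2-t|,l_1-p_3-q_2).
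\end{align}
Since $0<t<S$ and $l_1\leq l_2\leq l_3$, each of $|l_2-t|+|l_3-t|$, $|l_2-t|+l_1$, $|l_3-t|+l_1$ and $2l_1-S$ is less than $S$.

If $t=0$, apply $\tau^{-1}$ to the third petal only, and then flip. Since $l_1<p_2+p_3$, we get $l_3'=0$ and
\[
l_2'=\max\bigl(|q_2+q_3-p_2+p_3|,\ q_2-q_3+\max(l_1,|p_3-p_2|)\bigr)<S .
\]

\emph{Case 2: $l_1=l_2=0$.} Define $t$ as before. If $t\neq0$, then \eqref{eq:PP} or \eqref{eq:NN} gives two positive lengths with sum $l_3$. We are then in Case 1 with the same $L$. If $t=0$, then $p_3=2\mu$. For an integer $k\geq0$ and a real $q\geq0$, let $\theta(k,q)$ have $\theta_0=-k$ and petals $(0,0)$, $(1,0)$, $(2k+1,q)$. For $k\geq1$, formula \eqref{eq:PP} turns the last two petals into $(0,1)$ and $(q,1-2k)$. Twisting reduces this point to $\theta(k-1,q)$. Hence all $\theta(k,q)$ lie in $\overline\calG$, and so does $\theta=\lim_k(\mu/k)\,\theta(k,kq_3/\mu)$.

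\emph{Case 3: $l_1\geq\mu$.} Mutate at $0$, and then at those $a_i$ for which $m_i:=\mu-p_i>0$. Such an $a_i$ gets the coordinate $m_i$, and $b_i$ gets $l_i-\mu\geq0$. The only coordinate that can be negative is $\theta_0=\mu-\sum m_i$, summed over the mutated vertices. Suppose that it is negative, so that at least two $a_i$ were mutated, and mutate at $0$ again.

If exactly two vertices $a_i,a_k$ were mutated, they are the only heads of arrows from $0$. Their coordinates become $p_k$ and $p_i$, so we have reached the positive orthant. If all three were mutated, we obtain a flower with petals $(l_i-\mu,\ p_k+p_{k'}-\mu)$, where $\{i,k,k'\}=\{1,2,3\}$. As $|p_k+p_{k'}-\mu|<\mu$, all three lengths have decreased.
\end{proof}

\subsection{Half dense fans}

\begin{prop}
\label{prop:half}
The CSD is regular in type $X_7$, and for a closed surface or weighted orbifold with exactly one puncture.
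\end{prop}
\begin{proof}
By Theorem~\ref{thm:X7} and \cite[Theorem 1.1]{Yur23}, the set $\overline\calG$ is a half space, which is the same for $B$ and $-B$. Let $H$ be its boundary. The cones which can be mutated to the negative orthant also have no walls in their interiors. They are the negatives of the $G$-cones of $-B$, so they are dense in the opposite half space. Hence $\Supp(\frakD)$ is nowhere dense. Every mutation map carries $H$ to a hyperplane, so $p^*(e_i)\in H$. The convex hull of $\calG$ contains the open half space, and all $g$-vectors lie in this open half space. By Theorem~\ref{thm:criterion}, it suffices to span $H$ positively by vectors, each of which is a limit of points of $G$-cones with a common $g$-vector.

In type $X_7$, consider a point of $H$ whose three lengths vanish in some flower. The twisting argument above shows that it is such a limit, for the $g$-vector of the center. Use the three petals as coordinates on $H$. By \eqref{eq:length}, the flip of the point with petals $(0,0),(1,0),(0,-1)$ has all lengths zero. The four pairs $\pm(1,0),\pm(0,1)$ lie in one $\tau$-orbit. So every point with one zero petal and two petals from this list is accessible, and these points positively span $H$.

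For an orbifold, identify $M_\bbR$ with the space of shear coordinates as in \cite{FSTc,Yur23}. Rational points are represented by weighted laminations. All leaves that spiral into the single puncture do so in the same direction, and $H$ corresponds to the laminations without such leaves. A leaf joining two orbifold points has shear coordinates proportional to those of the closed curve surrounding it \cite[\S2]{Yur23}. So closed curves positively span $H$. Given a closed curve $c$, choose a triangulation containing an arc $\alpha$ disjoint from $c$. It contains an arc $\beta$ crossing $c$. The Dehn twist along $c$ fixes $\alpha$, and the $g$-vector of the $k$-fold twist of $\beta$, divided by $k$, tends to a positive multiple of the vector of $c$ \cite[\S2]{Yur23}. Thus $c$ is accessible.
\end{proof}

\subsection{Unfoldings}
An \emph{unfolding} of $B$ in the sense of \cite{FSTb} is a skew-symmetric matrix $\tilde B$ indexed by $E_1\sqcup\dots\sqcup E_r$ with the following properties. Each column of the block $E_i\times E_j$ has sum $b_{ij}$, and the block is nonnegative if $b_{ij}\geq0$. Both properties persist when $B$ is mutated at $k$ and $\tilde B$ at all of $E_k$, any number of times. For foldings of CSDs by group actions, see \cite{Zho,CMQ}.

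\begin{prop}
\label{prop:unfold}
If $B$ has a reddening sequence and an unfolding with regular CSD, then the CSD of $B$ is regular.
\end{prop}
\begin{proof}
We may take $\delta_i=|E_i|$ and $\{\tilde e_\alpha,\tilde e_\beta\}=\tilde b_{\alpha\beta}$. Put $\pi(\tilde e_\alpha)=e_i$ for $\alpha\in E_i$, and $\iota(e_i)=|E_i|^{-1}\sum_{\alpha\in E_i}\tilde e_\alpha$. Then $\{\iota n,\tilde n\}=\{n,\pi\tilde n\}$. Let $\frakh_n$ be the space of sums $\sum_{\pi\tilde n=n}a_{\tilde n}X_{\tilde n}$ such that
\[
\sum a_{\tilde n}\tilde n=\Bigl(\sum a_{\tilde n}\Bigr)\iota n .
\]
The relation between $\iota$ and $\pi$ shows that $\frakh=\prod_n\frakh_n$ is an $N^+$-graded Lie algebra, on which $\pi_*:X_{\tilde n}\mapsto X_{\pi\tilde n}$ is a homomorphism. It also shows that the specialization $\tilde x^{\pi^*m}\tilde y^{\tilde n}\mapsto x^my^{\pi\tilde n}$ intertwines the actions of $\frakh$ and $\pi_*\frakh$.

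Along any mutation sequence, the $c$-vectors satisfy $\pi\tilde{\mathbf c}_\alpha=\mathbf c_i$ for $\alpha\in E_i$, and $\sum_{\alpha\in E_i}\tilde{\mathbf c}_\alpha=|E_i|\,\iota\mathbf c_i$. This follows by induction from the rule $\mathbf c'_i=\mathbf c_i+\max(\epsilon b_{ki},0)\mathbf c_k$ for $i\neq k$, where $\epsilon$ is the sign of $\mathbf c_k$. Hence the product of the commuting elements $\Psi[\epsilon\tilde{\mathbf c}_\alpha]$, $\alpha\in E_k$, lies in $\exp\frakh$ and maps to $\Psi[\epsilon\mathbf c_k]^{\delta_k}$. A reddening sequence now shows that $\tilde\frakp_{-\tilde v}\in\exp\frakh$ and $\pi_*\tilde\frakp_{-\tilde v}=\frakp_{-v}$.

For any $z$, the element $\frakp_z$ is the first factor in the unique factorization of $\frakp_{-v}$ into a part with degrees $\langle n,z\rangle<0$ and a part with degrees $\langle n,z\rangle\geq0$ \cite[\S1.2]{GHKK}. The corresponding factorization of $\tilde\frakp_{-\tilde v}$ can be carried out inside $\exp\frakh$. So $\frakp_z=\pi_*\tilde\frakp_{\pi^*z}$, and $\xi_z(u)=\pi\tilde\xi_{\pi^*z}(\pi^*u)$. Regularity follows.
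\end{proof}

\subsection{The wild case}

\begin{prop}
\label{prop:wild}
If $B$ is not tame, there are a wall point $z$ of corank 1 and a vector $n$ with $w_n(z)>0$ such that $y_z[n]$ has no real analytic continuation to $\bbR_{>0}^r$.
\end{prop}
\begin{proof}
We continue $y_z[n]$ from the two sides of its wall and obtain two different values. Use the notation of Lemma~\ref{lem:wildjoint}. Let $\sigma_+$ and $\sigma_-$ be the $G$-cones before and after the two incoming walls, with diffeomorphisms $\Phi_\pm$. Let $n=\alpha n_1+\beta n_2$ be the vector of an outgoing wall with $Q=Q(\alpha,\beta)<0$. Note that $d_1\beta>\alpha$. For a large generic $j\in\frakj$, the point $z=j-p^*(n)/\{n_2,n_1\}$ has corank 1 and lies on such a wall. It satisfies $\langle n_1,z\rangle=\beta$ and $\langle n_2,z\rangle=-\alpha$. The line $z+\bbR v$ enters $\sigma_+$ at a point $z_+\in n_2^\perp$, and $\sigma_-$ at a point $z_-\in n_1^\perp$.

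Let $U_\pm$ be the interior of the convex set
\[
\{u\in M_\bbR\mid\langle n',u\rangle\leq|n'|\log\rho_0\text{ for all vectors $n'$ of walls meeting }[z,z_\pm]\}.
\]
Apply Lemma~\ref{lem:small} to the words of these two segments, and use Vitali's theorem. We find that $y_z[n]$ continues from the region near $y=0$ to each of the connected sets $\Phi_\pm^{-1}(U_\pm)$, where it satisfies
\[
\bigl|\log y_z[n]-\langle n,\Phi_\pm(u)\rangle\bigr|\leq2|n| .
\]
If a continuation to all of $M_\bbR$ existed, then $\langle n,\Phi_-(u)-\Phi_+(u)\rangle$ would be bounded on the intersection of the two sets. We show that it is not.

Put $z'=z+c_1\beta\,p^*(n_1)+c_2(d_1\beta-\alpha)\,p^*(n_2)$. Then $\langle n_2,z'\rangle=d_1\beta-\alpha>0$ and $\langle n,z'\rangle=Q<0$, so $\langle n_1,z'\rangle<0$. By Lemma~\ref{lem:wildjoint}(b), the vectors of the walls meeting $[z,z_-]$ lie in the closed cone
\[
\Gamma=\{n'\in\bbR_{\geq0}^r\mid n'\geq0\text{ on }\frakj,\ \langle n',z\rangle\geq0\geq\langle n',z_-\rangle\}.
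\]
The cone $\Gamma\cap j^\perp$ is generated by $n$ and $n_1$, on which $z'$ is negative. By compactness there is $K>0$ such that $z'-Kj$ is negative on $\Gamma\setminus\{0\}$.

For small $\kappa>0$ and large $t$, define $u$ by $\Phi_+(u)=t(z-Kj-\kappa v)$. This point lies in $U_+$, because the vectors of the walls meeting $[z,z_+]$ are nonpositive on $z$ and nonnegative on $j$. Applying the word $[n_1,c_1][n_2,c_2]$ gives
\[
\Phi_-(u)=t\bigl(z'-Kj+O(\kappa)\bigr)+o(1),
\]
which lies in $U_-$. But $\langle n,\Phi_-(u)-\Phi_+(u)\rangle=t(Q+O(\kappa))+o(1)$ tends to $-\infty$.
\end{proof}

\subsection{Classification}
We can now prove the second main theorem.

\begin{thm}
\label{thm:main}
For a skew-symmetrizable matrix $B$, the following are equivalent.
\begin{itemize}
\item[(a)] $B$ is tame.
\item[(b)] The $y$-variables on all walls continue real analytically to $\bbR_{>0}^r$.
\item[(c)] They continue to positive real analytic functions on $\bbR_{>0}^r$, and for every admissible loop of bounded order the series \eqref{eq:DI} converges absolutely and locally uniformly to zero on $\bbR_{>0}^r$.
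\end{itemize}
In this case, on each bounded subset of $\bbR_{>0}^r$ there are $C$ and $q<1$ such that $w_n(z)y_z[n]\leq Cq^{|n|}$ for all wall points $z$ and all $n$.
\end{thm}
\begin{proof}
Clearly (c) implies (b), and (b) implies (a) by Proposition~\ref{prop:wild}. By Proposition~\ref{prop:regular}, it remains to show that the CSD of a tame matrix is regular. We may assume that $B$ is indecomposable, since $\xi_z$ is the direct sum of the series for the components. In rank at most 2, the matrix is of finite or affine type, so $\calG$ is dense and Theorem~\ref{thm:criterion} applies. In rank at least 3, it is of finite mutation type \cite[Theorem 2.8]{FSTb}. By \cite{FSTa,FSTb,FSTc} there are three cases.

(1). $B$ is of type $X_7$, or it comes from a closed surface or weighted orbifold with one puncture. Apply Proposition~\ref{prop:half}.

(2). $B$ comes from any other surface or weighted orbifold, or it is of type $X_6$, $E_k$, $\tilde E_k$ or $E_k^{(1,1)}$ with $k=6,7,8$. Then $\calG$ is dense by \cite[Theorem 1.1]{Yur23}, Theorem~\ref{thm:X7} and \cite[Corollary 1.2]{PY}. Apply Theorem~\ref{thm:criterion}.

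(3). The diagram of $B$ is of type $F_4$, $\tilde F_4$, $\tilde G_2$, $F_4^{(*,+)}$, $F_4^{(*,*)}$, $G_2^{(*,+)}$ or $G_2^{(*,*)}$. Then $B$ has an unfolding covered by (2) \cite[\S6]{FSTb}. It also has a reddening sequence: the first three types are acyclic up to mutation, and for the other four see \cite[\S4]{GK}. Apply Proposition~\ref{prop:unfold}.
\end{proof}

\section{Examples: rank 2 CSDs}

Let $r=2$ and $\{e_2,e_1\}=1$, and put $Y=y_2(1+y_1)^{\delta_1}$. Write $w_n$ and $y[n]$ for the weight and the $y$-variable on the ray $-\bbR_{>0}p^*(n)$. The loop around the origin gives
\begin{align}
\label{eq:rank2}
\delta_1\tilde L(y_1)+\delta_2\tilde L(Y)=\sum_{n\in N^+}w_n\tilde L(y[n]).
\end{align}

\subsection{Finite and affine types}
Let $\delta_1\delta_2\leq4$. Then \eqref{eq:rank2} holds for all $y_1,y_2>0$. The largest values of $y_z[e_1]$ and $y_z[e_2]$ are $y_1$ and $Y$. So Proposition~\ref{prop:pentagon} bounds every term explicitly:
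\[
\frac{y[n]}{1+y[n]}\leq\Bigl(\frac{y_1}{1+y_1}\Bigr)^{n^{(1)}}\Bigl(\frac{Y}{1+Y}\Bigr)^{n^{(2)}}\qquad(w_n>0).
\]
In type $A_2$, equality holds for $n=e_1+e_2$ by \eqref{eq:product}.

\subsection{Wild types}
Let $\delta_1\delta_2>4$. The left side of \eqref{eq:rank2} is analytic on the whole quadrant, and the identity holds for $y_1,y_2<\rho_0$. However, the proof of Proposition~\ref{prop:wild} shows that no $y[n]$ with $Q(n^{(1)},n^{(2)})<0$ continues to the whole quadrant.

Finally, let $\delta_1=\delta_2=m\geq3$, so that $\|B\|=m$. The wall function for $n=e_1+e_2$ is $T(s)^{m^2}$, where $T=1+sT^{(m-1)^2}$ \cite[Theorem 6.4]{Rei}. Its radius of convergence is at most $(m-1)^{-2}$. Suppose that $y[n]$ is holomorphic on a polydisc of radius $\rho'$, and that $\sum_kw_{kn}|y[n]|^k$ converges there. Then $|y[n]|\leq(m-1)^{-2}$ on this polydisc. The coefficient of $y_1y_2$ in $y[n]$ is 1, so Cauchy's estimate gives $\rho'\leq1/(m-1)$. Thus the radius in Theorem~\ref{thm:local} is optimal up to an absolute constant.

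\end{document}
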